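# Summing nonperturbative corrections in AdS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Beisert–Eden–Staudacher (BES) equation determines both the cusp anomalous dimension of planar $\mathcal N=4$ Yang–Mills theory and the mass gap of the O(6) sigma model embedded in the dual string theory. Their strong coupling expansions are known as formal transseries, with coefficients generated order by order. We find every coefficient, in every nonperturbative sector, as an explicit finite sum over Young diagrams. We then prove that the expansion is exact. Each observable is a ratio of two transseries whose sectors are laterally Borel summable, and whose sums over sectors converge absolutely, for every positive 't Hooft coupling. As a consequence, the relation found by Basso and Korchemsky between the leading nonperturbative correction and the square of the mass gap extends to an identity at finite coupling.

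## 1 Introduction

The cusp anomalous dimension $\Gamma_{\rm cusp}(g)$ of planar $\mathcal N=4$ super Yang–Mills theory can be followed through the whole range of the coupling $g=\sqrt\lambda/(4\pi)$. In gauge theory it governs the divergences of light-like Wilson loops [1]. In string theory it is the energy density of a long folded string [2]. Integrability reduces its computation to a linear integral equation, the BES equation [3].

At strong coupling the solution is a series in $1/g$ that is not Borel summable [4]. Alday and Maldacena [5] identified an exponentially small scale in the dual description, the mass gap $m_{\rm O(6)}$ of the O(6) model describing the massless modes of the string. This scale was expressed through the BES solution in [6]. Basso and Korchemsky [7] then showed, to all orders in $1/g$, that the leading nonperturbative correction is

$$
\delta\Gamma_{\rm cusp}=-\frac{\sigma}{4\sqrt2}\,m_{\rm O(6)}^2+O(m_{\rm O(6)}^4),\qquad \sigma=e^{-3i\pi/4}. \tag{1.1}
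$$

The resurgence of the first few sectors was studied in [8]. The expansion of the associated Fredholm determinants was developed in [9].

The most complete results are due to Boldis [10], Bajnok, Boldis and le Plat [11], and Boldis and le Plat [12]. They write $\Gamma_{\rm cusp}$ as a ratio of two transseries whose sectors are labelled by partitions into distinct odd integers. Each sector follows from the perturbative one by a shift of parameters, and the Stokes constants obey a recursion. They also obtain the transseries of $m_{\rm O(6)}$ and identify its square with an alien derivative of $\Gamma_{\rm cusp}$. These results rest on a transseries ansatz, solved order by order and tested numerically.

Two questions remain. What is the general coefficient of the expansion? And does the infinite sum over sectors converge to the BES solution, even at couplings where the exponentials are not small? In this paper we answer both.

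To state the result, set $L=8\pi g$. For a function $H(s)=\exp\big(\sum_{k\ge1}p_ks^k/k\big)$ define

$$
F(z,z';H)=\sum_\lambda \frac{(z)_\lambda\,(z')_\lambda}{{\rm hk}(\lambda)}\,\frac{\mathsf s_\lambda[H]}{L^{|\lambda|}},\qquad (z)_\lambda=\prod_{(i,j)\in\lambda}(z+j-i). \tag{1.2}
$$

The sum runs over Young diagrams, ${\rm hk}(\lambda)$ is the product of hook lengths, and $\mathsf s_\lambda[H]$ is the Schur function with power sums $p_k$. Series of this form are known as hypergeometric tau functions and occur in the theory of $z$-measures [13]. The function relevant here is

$$
H(s)=\frac{\Gamma(\frac34)\,\Gamma(\frac14-s)\,\Gamma(1+s)}{\Gamma(\frac14)\,\Gamma(\frac34+s)\,\Gamma(1-s)} . \tag{1.3}
$$

It has $p_1=6\ln2$ and $p_k=4^k\beta(k)$ for even $k$, where $\beta$ is the Dirichlet function. For odd $k\ge3$ it has $p_k=(4^k-2^k-2)\zeta(k)$.

The sectors are labelled by finite sets $S\subset\mathbb Z+\frac14$. Write $\varepsilon_\xi={\rm sgn}\,\xi$. Let $k_\pm$ count the positive and negative elements of $S$, and put $k=k_++k_-$ and $q=k_+-k_-$. Define

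$$
\tau(z,z';H)=\sum_S w_S\,F(z-q,z'-q;H_S),\qquad H_S(s)=H(s)\prod_{\xi\in S}\Big(1-\frac s\xi\Big)^{2\varepsilon_\xi}, \tag{1.4}
$$

with the weights

$$
\begin{aligned}
w_S={}&(-1)^{k(k+1)/2}\,e^{i\pi(k_+z'-k_-z)}\,\frac{G(1+z-q)\,G(1-z'+q)}{G(1+z)\,G(1-z')}\,L^{q(z+z'-q)}\\
&\times\prod_{\xi\in S}h_\xi\,|\xi|^{1+\varepsilon_\xi(z+z'-2q)}e^{-L|\xi|}\prod_{\xi<\xi'}|\xi-\xi'|^{2\varepsilon_\xi\varepsilon_{\xi'}} .
\end{aligned} \tag{1.5}
$$

Here $G$ is the Barnes function and $h_\xi=\lim_{s\to\xi}(1-s/\xi)H(s)^{\varepsilon_\xi}$. For (1.3), the reflection formula gives $h_{n+1/4}=[(\frac14)_n/n!]^2$ and $h_{-n-3/4}=[(\frac34)_n/n!]^2$, with $n\geq0$. We need three such sums,

$$
\tau_0=\tau(\tfrac14,\tfrac14;H),\qquad \tau_1=\tau(\tfrac54,-\tfrac34;H),\qquad \tau_{\rm m}=\tau\big(\tfrac14,-\tfrac34;(1-4s)H\big). \tag{1.6}
$$

In $\tau_{\rm m}$ the sets containing $\frac14$ drop out, because $h_{1/4}=0$ there. We prove the following.

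**(i)** The Borel transform of every series $F$ in (1.6) is holomorphic in the plane cut along $(-\infty,-\frac14]$ and $[\frac14,\infty)$. Its Laplace integral along a ray above the positive axis converges for every $g>0$. From now on $F$ denotes this Borel sum.

**(ii)** The sums over $S$ converge absolutely for every $g>0$, and locally uniformly for ${\rm Re}\,g>0$. With $E=4\sum_{\xi\in S}|\xi|$ and a locally uniform constant $C$,

$$
\big|w_S\,F(z-q,z'-q;H_S)\big|\le C\exp\Big(-2\pi E\,{\rm Re}\,g+C\sqrt E\,\ln(E+1)\Big). \tag{1.7}
$$

**(iii)** For every $g>0$ we have $\tau_0\neq0$ and

$$
\boxed{\;\Gamma_{\rm cusp}=2g\,\frac{\tau_1}{\tau_0},\qquad m_{\rm O(6)}=\frac{\sqrt2}{\Gamma(\frac54)}\,(2\pi g)^{1/4}e^{-\pi g}\,\frac{\tau_{\rm m}}{\tau_0}\;} \tag{1.8}
$$

**(iv)** Let $\tau^\circ$ denote the part of (1.4) with $\frac14\notin S$. Then, for every $g>0$,

$$
\Gamma_{\rm cusp}=2g\,\frac{\tau_1^\circ}{\tau_0^\circ}-\frac{\sigma}{4\sqrt2}\,\frac{\tau_0}{\tau_0^\circ}\,m_{\rm O(6)}^2 , \tag{1.9}
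$$

where both sides are to be multiplied by $\tau_0^\circ$ should it vanish.

The labelling of sectors, the shift rule in (1.4) and a recursive form of (1.5) were found in [10, 11]. Here they are derived without an ansatz. The formal counterpart of (1.9) is the alien derivative relation of [11, 12]. To our knowledge, the closed form (1.2) of the coefficients and the statements (i)–(iv) at finite coupling are new.

Our method is to approximate the symbol of the BES equation by rational functions. Each approximation is solved by a finite determinant, in the spirit of Day's formula for Toeplitz matrices [14], and its transseries has finitely many sectors. The limit is controlled by bounds that are uniform in the approximation.

The paper is organized as follows. In Section 2 we introduce and solve the rational models. In Section 3 we evaluate the determinants and take the limit. Section 4 treats the mass gap and the relation (1.9), and Section 5 concludes. The estimates are proved in three appendices.

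## 2 Cusp anomalous dimension from rational models

### 2.1 BES equation and mass gap

We use the BES equation in the form given in [7]. The unknown is $\gamma=\gamma_++i\gamma_-$, where $\gamma_+$ and $\gamma_-$ are real Neumann series over $J_{2n}$ and $J_{2n-1}$, with $n\ge1$ and $\int_0^\infty|\gamma|^2dt/t<\infty$. It satisfies

$$
\int_0^\infty\frac{dt}tJ_{2n-1}\Big[\gamma_-+\frac{\gamma_-+\gamma_+}{e^{t/2g}-1}\Big]=\frac{\delta_{n1}}2,\qquad
\int_0^\infty\frac{dt}tJ_{2n}\Big[\gamma_++\frac{\gamma_+-\gamma_-}{e^{t/2g}-1}\Big]=0 . \tag{2.1}
$$

The observables are $\Gamma_{\rm cusp}=8g^2\gamma_-'(0)$ and [6, 7]

$$
m_{\rm O(6)}=e^{-\pi g}\bigg[\frac{8\sqrt2}{\pi^2}-\frac{8g}\pi\,{\rm Re}\int_0^\infty\frac{dt\,e^{i(t-\pi/4)}}{t+i\pi g}\Big(1+i\coth\frac t{4g}\Big)\gamma(t)\bigg]. \tag{2.2}
$$

These relations are our only physical input.

Let $\mathcal P$ be the space of Fourier transforms of functions in $L^2(-1,1)$. Its elements obey $|\psi(t)|^2\le\|\psi\|_2^2/\pi$ for real $t$. Let $\mathcal H\subset\mathcal P$ be the subspace with $\int|t||\psi|^2dt<\infty$. By the pointwise bound, this norm is equivalent to the one with weight $1+|t|$. The functions $J_n(t)/t$, whose Fourier transforms are weighted Chebyshev polynomials, form an orthogonal basis of $\mathcal H$.

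The equations (2.1) state that

$$
{\rm Re}\int_0^\infty\frac{dt}t\Big[1+\frac{1+i}{e^{t/2g}-1}\Big]\gamma\,\bar\eta=\lim_{t\to0}\frac{\eta}{it}
$$

for $\eta=iJ_{2n-1}$ and $\eta=J_{2n}$. Put $\phi=4g\gamma/(it)$ and $\psi=\eta/(it)$, and use $\gamma(-t)=\overline{\gamma(t)}$. This gives

$$
\int_{-\infty}^\infty dt\,W(t)\,\phi(t)\,\overline{\psi(t)}=2\sqrt2\;\overline{\psi(0)}\qquad\text{for all }\psi\in\mathcal H, \tag{2.3}
$$

with the symbol

$$
W(t)=e^{\frac{i\pi}4{\rm sgn}\,t}\,R(2it/L),\qquad R(s)=\pi s\,(\cot\pi s-1). \tag{2.4}
$$

Since $(1+i\coth\frac t{4g})\gamma=-R\phi$, the observables become

$$
\Gamma_{\rm cusp}=2g\,\phi(0),\qquad m_{\rm O(6)}=e^{-\pi g}\bigg[\frac{8\sqrt2}{\pi^2}-\frac{4g}\pi\int_{-\infty}^\infty\frac{dt\,e^{it}}{\pi g-it}\,W\phi\bigg]. \tag{2.5}
$$

### 2.2 Truncated model

The function $R$ has zeros at $\xi\in\mathbb Z+\frac14$ and poles at the nonzero integers $\nu$. The toy model of [7] retains the single factor $1-4s$. We retain the $2N$ zeros with $|\xi|<N$ and the $2N$ poles with $|\nu|\le N$:

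$$
R_N(s)=\prod_{n=0}^{N-1}\frac{\big(1-\frac s{n+1/4}\big)\big(1+\frac s{n+3/4}\big)}{1-\frac{s^2}{(n+1)^2}},\qquad W_N(t)=e^{\frac{i\pi}4{\rm sgn}\,t}R_N(2it/L). \tag{2.6}
$$

For $s$ on the positive imaginary axis, each factor has modulus at least one and a negative phase. All the phases together add up to $\arg R\in(-\frac\pi4,0)$. Hence, for real $L$,

$$
1\le|W_N|\le|W|\asymp1+|t|,\qquad|\arg W_N|\le\frac\pi4,\qquad|\arg W|\le\frac\pi4, \tag{2.7}
$$

and $W_N\to W$ pointwise.

We also need a bound off the imaginary axis. For $0<\delta<\frac18$ let

$$
\Omega_\delta=\{|s|\le\tfrac14-\delta\}\cup\{|{\rm Im}\,s|\ge\delta|s|\}.
$$

In $R_N'/R_N$, pair each zero with the neighbouring pole. The $n$-th pair contributes $O((n+1+|s|)^{-2})$ on $\Omega_\delta$. Therefore, uniformly in $N$,

$$
\Big|\frac{R_N'(s)}{R_N(s)}\Big|\le\frac{C_\delta}{1+|s|},\qquad s\in\Omega_\delta . \tag{2.8}
$$

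It follows that $\arg W_N$ changes by $O(|\arg L|)$ when $L$ is rotated. So there is a $\delta_0>0$, independent of $N$, such that ${\rm Re}\,W_N>0$ whenever $|\arg L|<\delta_0$.

### 2.3 Uniform bounds and convergence

Let $L$ be real. By (2.7) and the Lax–Milgram lemma, equation (2.3) has a unique solution $\phi\in\mathcal H$. This is the positivity argument used in [7]. In the same way, the equation with $W_N$ in place of $W$ and $\psi\in\mathcal P$ has a unique solution $\phi_N\in\mathcal P$.

Choosing $\psi=\phi_N$ gives

$$
\frac1{\sqrt2}\int|W_N||\phi_N|^2\le2\sqrt2\,|\phi_N(0)|\le\sqrt{\frac8\pi}\,\|\phi_N\|_2,\qquad\text{so that}\qquad\int|W_N||\phi_N|^2\le\frac{16}\pi . \tag{2.9}
$$

Every subsequence of $\phi_N$ therefore has a further subsequence that converges locally uniformly. By Fatou's lemma its limit $\phi_*$ belongs to $\mathcal H$.

Let $\chi$ be any function with $\int|W||\chi|^2<\infty$. By the Cauchy–Schwarz inequality and (2.9), the tails of $\int W_N\phi_N\chi$ are small uniformly in $N$. The integral thus tends to $\int W\phi_*\chi$. Taking $\chi=\bar\psi$ shows that $\phi_*$ solves (2.3), so $\phi_*=\phi$. We conclude that

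$$
\phi_N(0)\to\phi(0),\qquad\int W_N\phi_N\,\chi\to\int W\phi\,\chi . \tag{2.10}
$$

Define $m_N$ by (2.5), with $W_N\phi_N$ in place of $W\phi$. In Appendix C we show that $m_N\to m_{\rm O(6)}$.

### 2.4 General solution

As in [7], the solution is built from confluent hypergeometric functions. We use their standard properties [15]. For nonreal $x$, the function $M(b,c;x)={}_1F_1(b;c;x)/\Gamma(c)$ splits as $M=P+Q$, where

$$
P=\frac{e^xx^{b-c}}{\Gamma(b)}\,{}_2F_0\big(c-b,1-b;\tfrac1x\big),\qquad Q=\frac{(-x)^{-b}}{\Gamma(c-b)}\,{}_2F_0\big(b,1+b-c;-\tfrac1x\big). \tag{2.11}
$$

Here ${}_2F_0(b,1+b-c;-1/x)=x^bU(b,c,x)$ is the Borel sum of the series, and all branches are principal. Each of $\Psi=M,P,Q$ satisfies

$$
\begin{aligned}
\Psi(b+1,c)-\Psi(b,c)&=x\,\Psi(b+1,c+1),\\
b\,\Psi(b+1,c)-(b+1-c)\,\Psi(b,c)&=\Psi(b,c-1).
\end{aligned} \tag{2.12}
$$

Put $a=\frac14$ and $b_j=1-a+j$. A hat will denote multiplication by $e^{i\pi a\,{\rm sgn\,Im}\,x}$. For $b=b_j$ and $c=2$, this factor cancels the jumps of the powers in (2.11):

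$$
\hat P=\frac{(-1)^{j+1}}{\Gamma(b_j)}\,e^xU(2-b_j,2,-x),\qquad\hat Q=\frac{(-1)^{j+1}}{\Gamma(2-b_j)}\,U(b_j,2,x). \tag{2.13}
$$

Thus $\hat P$ is holomorphic for ${\rm Re}\,x<0$ and $\hat Q$ is holomorphic for ${\rm Re}\,x>0$. At the origin they behave as $\pm\sin(\pi a)/[\pi(a-j)x]+O(\ln x)$, with the upper sign for $\hat P$.

Let ${\rm Re}\,L>0$ and $x=2it$. Write $\Psi_u(x)=\sum_{j=-2N}^{2N}u_j\Psi(b_j,2;x)$, and look for the solution in the form

$$
\phi_N=\frac{e^{-x/2}M_u(x)}{\prod_{|\xi|<N}\big(1-\frac x{L\xi}\big)} . \tag{2.14}
$$

Then $W_N\phi_N=e^{-x/2}(\hat P_u+\hat Q_u)/D$, where $D(x)=\prod_{\nu=1}^N\big(1-x^2/(L\nu)^2\big)$.

### 2.5 Quantization conditions

We impose the $4N$ conditions

$$
M_u(L\xi)=0\quad(|\xi|<N),\qquad\hat Q_u(L\nu)=0,\quad\hat P_u(-L\nu)=0\quad(1\le\nu\le N). \tag{2.15}
$$

The first set makes $\phi_N$ entire. It has exponential type at most one in $t$, and by (2.11) it is $O(|t|^{a-1})$ on the real axis. Hence $\phi_N\in\mathcal P$. The other two sets make $\hat Q_u/D$ and $\hat P_u/D$ holomorphic in their half-planes.

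Let $\psi$ be the Fourier transform of a smooth function supported inside $(-1,1)$, and write $\int W_N\phi_N\bar\psi$ as a principal value at $x=0$. We may close the contour to the left for $\hat P_u$ and to the right for $\hat Q_u$. Only the two half-residues at the origin contribute:

$$
\int dt\,W_N\phi_N\,\bar\psi=\overline{\psi(0)}\,\sin(\pi a)\sum_j\frac{u_j}{a-j}=2\sqrt2\;\overline{\psi(0)}\sum_ju_jf_j,\qquad f_j=\frac a{a-j}. \tag{2.16}
$$

By density this holds for all $\psi\in\mathcal P$. The truncated equation is therefore solved if $\sum_ju_jf_j=1$.

Let $\langle v\rangle$ be the determinant of size $4N+1$ whose first row is $v_j$ and whose other rows are those of (2.15). Let $e_j=1$. Since $M(b,2;0)=1$, Cramer's rule gives

$$
\sum_ju_jv_j=\frac{\langle v\rangle}{\langle f\rangle},\qquad\phi_N(0)=\frac{\langle e\rangle}{\langle f\rangle}. \tag{2.17}
$$

The denominator does not vanish for $|\arg L|<\delta_0$. Otherwise some $u\ne0$ would satisfy (2.15) together with $\sum u_jf_j=0$. Then (2.16) would give $\int W_N|\phi_N|^2=0$, and so $M_u\equiv0$. This is impossible, because the functions $M(b_j,2;x)$ grow at different rates.

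We now take $-\frac\pi2<\arg L<0$ and drop the hats, which only rescales rows. The resulting identities extend to ${\rm Re}\,L>0$ by analyticity. Denote the $4N$ points in (2.15) by $x_i$ and the corresponding functions by $\Psi_i$.

In $\langle e\rangle$, subtract adjacent columns and use the first relation in (2.12). In $\langle f\rangle$, multiply column $j$ by $b_j-1=j-a$, subtract adjacent columns and use the second relation. The result is

$$
\langle e\rangle=\Big(\prod_ix_i\Big)\det\big[\Psi_i(b_j,3;x_i)\big]_{j=1-2N}^{2N},\qquad
\langle f\rangle=\frac{\det\big[\Psi_i(b_j,1;x_i)\big]_{j=-2N}^{2N-1}}{\prod_{j=1}^{2N}(j^2-a^2)} . \tag{2.18}
$$

## 3 Solving the quantization conditions

### 3.1 Perturbative series

Substituting $M=P+Q$ in (2.18) produces determinants with $P$-rows and $Q$-rows only. All of them are evaluated by one formula. Take $n$ points $x_i$ and $l$ points $y_k$, all real multiples of $L$ of modulus at least $|L|/4$. Then

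$$
\det\begin{pmatrix}Q(b+j,c;y_k)\\P(b+j,c;x_i)\end{pmatrix}_{-l\le j\le n-1}=\mathcal L\;F\Big(z,z';\frac{\mathsf Y}{\mathsf X}\Big),\qquad z=c-b,\quad z'=1-b. \tag{3.1}
$$

Here $\mathsf X(s)=\prod_i(1-Ls/x_i)$ and $\mathsf Y(s)=\prod_k(1-Ls/y_k)$. With $\Delta(x)=\prod_{i<i'}(x_{i'}-x_i)$, the prefactor is

$$
\mathcal L=\frac{\Delta(x)\,\Delta(y)\,\prod_ie^{x_i}x_i^{-z}\prod_k(-y_k)^{z'}}{\prod_{j=1}^n\Gamma(j-z')\,\prod_{j=1}^l\Gamma(j+z)} . \tag{3.2}
$$

To prove (3.1), first regard it as an identity between series in $1/L$. At large $L$ the leading term has the $Q$-rows in the columns $j<0$ and the $P$-rows in the columns $j\ge0$. The two Vandermonde determinants give $\mathcal L$. After division by $\mathcal L$, every coefficient on both sides is rational in $b$ and $c$. It therefore suffices to take $b=r+1$ and $c=1-\alpha$, with integer $r\ge l$ and noninteger $\alpha>0$.

Let $\pi_n$ be the monic orthogonal polynomials for the weight $t^\alpha e^{-t}$, and let $\tilde\pi_n(y)=\int_0^\infty\pi_n(t)t^\alpha e^{-t}dt/(y-t)$. Explicitly,

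$$
\begin{aligned}
\pi_n(x)&=x^n\,{}_2F_0(-n,-n-\alpha;-1/x),\\
\tilde\pi_n(y)&=n!\,\Gamma(n+\alpha+1)\,y^{-n-1}\,{}_2F_0(n+1,n+\alpha+1;1/y).
\end{aligned}
$$

Multiply column $j$ of (3.1) by $(-1)^j\Gamma(b+j)$. Up to factors independent of $j$, the rows become $\tilde\pi_{r+j}(-y_k)$ and $\pi_{r+j}(-x_i)$.

We use two known facts about the Laguerre unitary ensemble of $r\times r$ matrices $T$ with this weight.

- The Christoffel–Uvarov formula [16] states that the determinant with these rows equals a constant times $\Delta(x)\Delta(y)\big\langle\prod_i\det(x_i+T)/\prod_k\det(y_k+T)\big\rangle$.
- The average of a Schur function is $\langle\mathsf s_\lambda(T)\rangle=(r)_\lambda(r+\alpha)_\lambda/{\rm hk}(\lambda)$ [17].

The dual Cauchy identity [18] reads

$$
\frac{\prod_i\det(1+T/x_i)}{\prod_k\det(1+T/y_k)}=\sum_\lambda\mathsf s_{\lambda'}(T)\,\mathsf s_\lambda[\mathsf Y/\mathsf X]\,L^{-|\lambda|},
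$$

where $\lambda'$ is the transposed diagram. Since $(r)_{\lambda'}=(-1)^{|\lambda|}(-r)_\lambda$, its average is $F(-r-\alpha,-r;\mathsf Y/\mathsf X)$. The constant is fixed by the leading term. This proves (3.1) as a formal identity.

Finally, the left-hand side divided by $\mathcal L$ is a polynomial in $1/L$ and in the functions ${}_2F_0$. For $\arg L<0$ these functions are the Borel sums of their series along rays in the upper half-plane. Borel summation respects sums and products, so (3.1) holds for the functions as well.

### 3.2 Nonperturbative sectors

The dominant part of $M(L\xi)$ is $P$ for $\xi>0$ and $Q$ for $\xi<0$. Keeping the dominant parts in (2.18) defines the *reference* determinants. They have $n=l=2N$, and $\mathsf Y/\mathsf X$ equals

$$
H_N(s)=\prod_{n=0}^{N-1}\frac{\big(1+\frac s{n+3/4}\big)\big(1-\frac s{n+1}\big)}{\big(1-\frac s{n+1/4}\big)\big(1+\frac s{n+1}\big)} . \tag{3.3}
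$$

This product tends to (1.3) as $N\to\infty$.

For $\langle f\rangle$ we have $(b,c)=(\frac34,1)$, so $(z,z')=(\frac14,\frac14)$. For $\langle e\rangle$ we have $(b,c)=(\frac74,3)$, so $(z,z')=(\frac54,-\frac34)$. By (3.2), the ratio of the second factor $\mathcal L$ to the first is $1/\big[\prod_ix_i\prod_{j=1}^{2N}(j^2-a^2)\big]$, where the first product runs over all $4N$ points. This cancels the prefactors in (2.18) exactly.

Now take the subdominant part in the rows $\xi\in S$. Then $n\to n-q$ and $l\to l+q$, while the columns are unchanged. In (3.1) this means $b\to b+q$, that is, $(z,z')\to(z-q,z'-q)$. Each $\xi\in S$ moves from one of $\mathsf X,\mathsf Y$ to the other, which turns $H_N$ into $(H_N)_S$. This is the shift rule in (1.4).

The weight $w_S$ is the ratio of the new factor $\mathcal L$ to the reference one. To make the order of the rows immaterial, divide both by the Vandermonde determinant of all the points. This replaces $\Delta(x)\Delta(y)$ by $1/\prod_{i,k}(x_i-y_k)$.

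The gamma functions in (3.2) give the ratio of Barnes functions in (1.5), which we call $C_q$. The points outside $S$ combine into $H_0(s)=H_N(s)\prod_{\xi\in S}(1-s/\xi)^{\varepsilon_\xi}$. Using $-L=e^{i\pi}L$, we find

$$
w_S=(-1)^{k_+k_-}\,e^{i\pi k_+(z'-q)+i\pi k_-(q-z)}\,C_q\prod_{\xi\in S}e^{-L|\xi|}\,(L|\xi|)^{\varepsilon_\xi(z+z'-q)}H_0(\xi)^{\varepsilon_\xi}. \tag{3.4}
$$

Let $h^{(N)}_\xi$ be the constant $h_\xi$ computed with $H_N$. Then

$$
\begin{aligned}
\prod_{\xi\in S}H_0(\xi)^{\varepsilon_\xi}&=\prod_\xi h_\xi^{(N)}\prod_{\xi\ne\xi'}\Big(1-\frac\xi{\xi'}\Big)^{\varepsilon_\xi\varepsilon_{\xi'}}\\
&=(-1)^{\binom{k_+}2+\binom{k_-}2}\prod_\xi h^{(N)}_\xi|\xi|^{1-\varepsilon_\xi q}\prod_{\xi<\xi'}|\xi-\xi'|^{2\varepsilon_\xi\varepsilon_{\xi'}} .
\end{aligned}
$$

Since $q^2\equiv k$ modulo 2, the signs combine into $(-1)^{k(k+1)/2}$, and (3.4) becomes (1.5).

Let $\tau^{(N)}$ denote the sum (1.4) with $H$ replaced by $H_N$ and $S$ restricted to $|\xi|<N$. We have shown that

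$$
\phi_N(0)=\frac{\tau_1^{(N)}}{\tau_0^{(N)}},\qquad\text{and}\qquad\tau_0^{(N)}\ne0\quad\text{for }|\arg L|<\delta_0. \tag{3.5}
$$

### 3.3 Removing the truncation

The functions $H_N$ obey the bound (2.8), by the same pairing of zeros and poles. So do $H$ and the factors $1-s/\xi$. Appendix A then proves statement (i), and shows that each Borel sum in $\tau^{(N)}$ converges to the corresponding one in $\tau$.

The factors omitted from (3.3) exceed one for $0<s<N$ and lie between zero and one for $-N<s<0$. Hence

$$
0<h_\xi^{(N)}\le h_\xi\le1,\qquad h_\xi^{(N)}\to h_\xi . \tag{3.6}
$$

Using this, Appendix B proves (1.7) uniformly in large $N$.

The numbers $4|\xi|$ are distinct odd integers, so $k\le\sqrt E$. There are thus at most $(E+1)^{\sqrt E}$ sets with a given $E$. The bound (1.7) is therefore summable whenever ${\rm Re}\,g>0$, which proves (ii). By dominated convergence, $\tau^{(N)}\to\tau$ locally uniformly in this half-plane.

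Appendix B also shows that $\tau_0\to1$ as $g\to+\infty$. By (3.5) and Hurwitz's theorem, $\tau_0$ has no zeros for $|\arg L|<\delta_0$. Combining (2.5), (2.10) and (3.5), we obtain the first relation in (1.8).

## 4 Mass gap

### 4.1 General expression

Put $x_0=L/4=2\pi g$, so that $e^{it}/(\pi g-it)=2e^{x/2}/(x_0-x)$. The integral defining $m_N$ is evaluated in the same way as (2.16). The origin contributes $2\sqrt2/(\pi g)$, which cancels the first term in (2.5). The term with $\hat Q_u$ has an additional pole at $x_0$, and we get

$$
m_N=-8g\,e^{-\pi g}\,\frac{\hat Q_u(x_0)}{D(x_0)} . \tag{4.1}
$$

By (2.17), $Q_u(x_0)=\langle Q(b_j,2;x_0)\rangle/\langle f\rangle$. In the numerator the row $M(x_0)$ may be replaced by $P(x_0)$. The reference determinant is then of the form (3.1), with $l=2N+1$, $n=2N$ and $(b,c)=(\frac74,2)$. This gives $(z,z')=(\frac14,-\frac34)$ and $\mathsf Y/\mathsf X=(1-4s)H_N$.

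The computation of Section 3.2 applies, if one first separates the two coincident points and then takes the limit. The sum over sectors is $\tau_{\rm m}^{(N)}$. Taking the ratio of the factors (3.2), and using $e^{-i\pi/4}(-x_0)^{-3/4}=-x_0^{-3/4}$, we find

$$
m_N=\frac{8g\,e^{-\pi g}}{\Gamma(\frac54)\,(2\pi g)^{3/4}}\;\frac{\tau_{\rm m}^{(N)}}{\tau_0^{(N)}}\;\prod_{n=0}^{N-1}\frac{(n+1)^2}{(n+\frac34)(n+\frac54)} . \tag{4.2}
$$

The product tends to $\Gamma(\frac34)\Gamma(\frac54)=\pi/(2\sqrt2)$. Together with Section 3.3 and Appendix C, this completes the proof of (iii).

### 4.2 Strong coupling expansion

We can compare (1.8) with known coefficients. The diagrams with at most three boxes give

$$
\frac{\ln F}{zz'}=\frac{p_1}L+\frac{p_1^2+(z+z')p_2}{2L^2}+\frac{p_1^3+3(z+z')p_1p_2+(z^2+3zz'+z'^2+1)p_3}{3L^3}+\dots \tag{4.3}
$$

Introduce the scale $\Lambda^2=\sigma(2\pi g)^{1/2}e^{-2\pi g}\,\Gamma(\frac34)/\Gamma(\frac54)$ of [7]. By (1.5), the weight $w_{\{1/4\}}$ equals $\Lambda^2/L$ in $\tau_0$ and $-3\Lambda^2/L$ in $\tau_1$. Therefore

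$$
\begin{aligned}
\frac{\tau_1}{\tau_0}&=1-\frac{p_1}L-\frac{p_2}{4L^2}-\frac{2p_1p_2+p_3}{8L^3}+\dots-\frac{4\Lambda^2}L\Big(1+\frac{3-p_1}{2L}+\dots\Big)+\dots,\\
\frac{\tau_{\rm m}}{\tau_0}&=1+\frac{3-p_1}{4L}+\frac{p_2-63+18p_1-3p_1^2}{32L^2}+\dots-\frac{\Lambda^2}L\Big(1-\frac{15-p_1}{4L}+\dots\Big)+\dots
\end{aligned} \tag{4.4}
$$

Here $p_1=6\ln2$, $p_2=16{\rm K}$ with ${\rm K}$ Catalan's constant, and $p_3=54\zeta(3)$. All these terms agree with [4, 7]. The weights of the sets $\{\frac14\}$ and $\{\frac14,-\frac34\}$ agree with the constants given in [10].

Formula (1.2) also explains the rule, observed in [7], that maps the perturbative series of $\Gamma_{\rm cusp}$ to that of the toy model. The rule amounts to $H\to1/(1-4s)$. Only one-row diagrams then survive, and the perturbative part of $\tau_1/\tau_0$ becomes

$$
\frac{{}_2F_0(\frac54,-\frac34;4/L)}{{}_2F_0(\frac14,\frac14;4/L)} .
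$$

This equals the toy model series of [7], because ${}_2F_0(a+1,a-1;y)={}_2F_0(a,a;y)-y\,{}_2F_0(a,a+1;y)$. The rule therefore holds to all orders.

### 4.3 Relation between the two observables at finite coupling

Write $\tau=\tau^\circ+\tau^\bullet$, where $\tau^\bullet$ collects the sets that contain $\frac14$. Work first at finite $N$.

Remove the row $M(x_0)$ from (2.15), and let $[v,v']$ be the determinant obtained by placing the rows $v,v'$ above the remaining $4N-1$ rows. Let $P_0,Q_0$ be the two parts of the removed row. By Section 3.2, up to one common factor,

$$
[e,P_0]\propto\tau_1^\circ,\qquad[e,Q_0]\propto\tau_1^\bullet,\qquad[f,P_0]\propto\tau_0^\circ,\qquad[f,Q_0]\propto\tau_0^\bullet .
$$

The Plücker relation gives

$$
[e,Q_0]\,[f,P_0]-[e,P_0]\,[f,Q_0]=-[e,f]\,[P_0,Q_0]. \tag{4.5}
$$

By Section 4.1, $[P_0,Q_0]\propto\tau_{\rm m}$. To evaluate $[e,f]$, subtract adjacent columns. This removes $e$, raises $c$ to 3, and turns $f_j$ into $a/[(b_j-1)(b_j-2)]$. Multiply column $j$ by $(b_j-1)(b_j-2)$ and subtract adjacent columns again. The second relation in (2.12) then gives

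$$
[e,f]\propto\det\big[\Psi_i(b_j,2;x_i)\big]_{j=1-2N}^{2N-1}.
$$

Its reference determinant has $l=2N$, $n=2N-1$, $(b,c)=(\frac74,2)$ and $\mathsf Y/\mathsf X=(1-4s)H_N$. So $[e,f]\propto\tau_{\rm m}$ as well.

Every proportionality factor above is a constant times a power of $L$ times an exponential of $L$. Their combination is thus fixed by the large $L$ behaviour of (4.5). There the left-hand side reduces to the difference of the two weights $w_{\{1/4\}}$, which is $-4h_{1/4}^{(N)}\Lambda^2/L$. Letting $N\to\infty$, we obtain

$$
\tau_1\,\tau_0^\circ-\tau_1^\circ\,\tau_0=-\frac{4\Lambda^2}L\,\tau_{\rm m}^2 . \tag{4.6}
$$

According to (1.8), $m_{\rm O(6)}^2=4\sqrt2\,\Lambda^2\tau_{\rm m}^2/(\pi\sigma\tau_0^2)$. Multiplying (4.6) by $2g/\tau_0$ gives (1.9) and proves (iv).

At large $g$, the first term in (1.9) is the Borel sum of the perturbative series up to $O(g^{-1/2}e^{-6\pi g})$, while $\tau_0/\tau_0^\circ=1+O(\Lambda^2/g)$. We recover (1.1), now with its remainder known exactly.

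## 5 Conclusions

We have obtained all the strong coupling coefficients of $\Gamma_{\rm cusp}$ and $m_{\rm O(6)}$ from one series over Young diagrams, evaluated at shifted arguments. We have also proved that the Borel resummed transseries converge and reproduce the BES solution for every $g>0$. The strong coupling data therefore determine both observables down to arbitrarily weak coupling. The relations (1.8) further provide their meromorphic continuation to ${\rm Re}\,g>0$.

Convergence has been established for the numerators and the denominator separately. We make no claim about the series obtained by re-expanding their ratio in powers of $\Lambda^2$ at small $g$. We have also not identified $\tau_0$ and $\tau_1$ individually with the Fredholm determinants of [9], since only their ratio is needed here.

Two extensions suggest themselves. The tilted BES equation [19] has a symbol of the same type with general $a$, and we expect the method to apply to it. It would also be interesting to find a worldsheet origin for the Laguerre ensemble of Section 3.1, whose matrix size is continued to a fractional value and shifted by $q$ in each sector.

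## Appendix A. Borel summation

Let $\Omega=\bigcup_\delta\Omega_\delta$ be the cut plane of statement (i). In this appendix $H$ is any function that is holomorphic and nonzero in $\Omega$, has $H(0)=1$, and obeys (2.8) for every $\delta$. Fix $z,z'$, an angle $0<\theta<\pi$ and $\kappa>0$. We prove three claims.

1. The Borel transform of $F(z,z';H)-1$, defined by $L^{-n-1}\to\zeta^n/n!$, is holomorphic in $\Omega$. Its Laplace integral along $\arg\zeta=\theta$ converges absolutely for ${\rm Re}(Le^{i\theta})>0$.
2. For ${\rm Re}(Le^{i\theta})\ge\kappa$ we have $|F-1|\le C/|L|$, where $C$ depends on $H$ only through the constants $C_\delta$.
3. If $H_N\to H$ locally uniformly, with common constants $C_\delta$, then the Borel sums converge locally uniformly in $L$.

Every compact subset of ${\rm Re}\,L>0$ lies in one of the half-planes of claim 2, with $\theta$ small.

**Fredholm representation.** Write $\lambda=(m_1,\dots,m_d\,|\,n_1,\dots,n_d)$ in Frobenius notation. We use the standard identities [18]

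$$
\mathsf s_\lambda=\det\big[\mathsf s_{(m_i|n_j)}\big],\qquad\frac1{{\rm hk}(\lambda)}=\frac{\det\big[(m_i+n_j+1)^{-1}\big]}{\prod_im_i!\,n_i!},\qquad(z)_\lambda=\prod_i(-1)^{n_i}z\,(1+z)_{m_i}(1-z)_{n_i},
$$

together with the generating function

$$
\mathcal G(u,v)=\sum_{m,n\ge0}\mathsf s_{(m|n)}u^mv^n=\frac{H(u)/H(-v)-1}{u+v} .
$$

Insert $(m+n+1)^{-1}=\int_0^1\eta^{m+n}d\eta$ and apply the Cauchy–Binet formula. As a formal series, (1.2) becomes

$$
F=1+\sum_{d\ge1}\frac1{d!}\int_{[0,1]^d}d^d\eta\,\det\big[\mathcal K(\eta_i,\eta_j)\big], \tag{A.1}
$$

with the kernel

$$
\mathcal K(\eta,\eta')=zz'\sum_{m,n\ge0}\frac{(1+z)_m(1+z')_m}{m!}\,\frac{(1-z)_n(1-z')_n}{n!}\,\frac{\mathsf s_{(m|n)}\,\eta^m\eta'^n}{L^{m+n+1}} .
$$

**Bound on the kernel.** Each $\Omega_\delta$ is star-shaped and symmetric under $s\to-s$. It has a neighbourhood of some fixed width $\rho>0$ contained in $\Omega_{\delta/2}$. Integrating (2.8) shows that $H^{\pm1}$ is polynomially bounded on every $\Omega_\delta$. The same holds for $\mathcal G$ on $\Omega_\delta\times\Omega_\delta$, since it is a divided difference of $H$ times $1/H(-v)$; near $u+v=0$ one uses Cauchy's estimate.

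Define

$$
\hat{\mathcal G}(u,v)=\oint\frac{dw}{2\pi iw}\oint\frac{dw'}{2\pi iw'}\;{}_2F_1\big(1+z,1+z';1;\tfrac1w\big)\,{}_2F_1\big(1-z,1-z';1;\tfrac1{w'}\big)\,\mathcal G(uw,vw'),
$$

where both contours encircle $[0,1]$. Take them at distances $\rho/(1+|u|)$ and $\rho/(1+|v|)$ from this segment. The functions ${}_2F_1$ grow at most as powers of the inverse distances. Hence $\hat{\mathcal G}$ is holomorphic in $\Omega\times\Omega$ and polynomially bounded on $\Omega_\delta\times\Omega_\delta$.

Comparing Taylor coefficients shows that the Borel transform of $\mathcal K$ is

$$
\hat{\mathcal K}(\zeta)=zz'\,\frac{d}{d\zeta}\int_0^\zeta d\zeta_1\,\hat{\mathcal G}\big(\eta\zeta_1,\eta'(\zeta-\zeta_1)\big).
$$

This function and its derivative are polynomially bounded on $\Omega_\delta$, uniformly in $\eta,\eta'\in[0,1]$. One integration by parts shows that its Laplace transform obeys $|\mathcal K|\le C/|L|$ for ${\rm Re}(Le^{i\theta})\ge\kappa$.

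**Summation.** Insert the summed kernel in (A.1). By Hadamard's inequality the $d$-th term is at most $d^{d/2}(C/|L|)^d/d!$. The series thus defines a holomorphic function in the half-plane, satisfying claim 2. Claim 3 follows for this function by dominated convergence.

It remains to identify this function with the Borel sum. The Borel transform of the $d$-th term of (A.1) is an average of $d$-fold convolutions of $\hat{\mathcal K}$. On $\Omega_\delta$ it is bounded by $C^de^{|\zeta|}|\zeta|^{d-1}/(d-1)!$. The full Borel transform $\hat F$ is therefore holomorphic in $\Omega$ and grows at most exponentially on $\Omega_\delta$. Its Laplace transform equals (A.1) for large ${\rm Re}(Le^{i\theta})$.

By claim 2, $F-1$ lies in the Hardy space $H^2$ of every half-plane ${\rm Re}(Le^{i\theta})>\kappa$. The Paley–Wiener theorem then shows that $e^{-\kappa|\zeta|}\hat F$ is square integrable on the ray for every $\kappa>0$. This proves claim 1.

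## Appendix B. Bound on the nonperturbative sectors

Fix one of the three sums $\tau^{(N)}$, and write $F_S$ for the Borel sum in the sector $S$. In the case of $\tau_{\rm m}$, the value $\xi=\frac14$ is excluded throughout.

Take the reference determinant and replace its row at $L\xi'$ by the subdominant row at $L\xi$. Let $\varkappa_{\xi\xi'}$ be the ratio of the result to the reference determinant. By Cramer's rule, these ratios are coefficients in the expansion of the subdominant rows over the reference rows. Wherever $F_\emptyset\ne0$ we therefore have

$$
w_SF_S=F_\emptyset\,\det_{\xi,\xi'\in S}\varkappa_{\xi\xi'} . \tag{B.1}
$$

Each entry is given by (3.1). Let $\mathsf X,\mathsf Y$ belong to the reference determinant, and let a tilde mean that the vanishing factor is omitted. Define

$$
(A_\xi,B_\xi)=\begin{cases}\big(\mathsf Y(\xi),\ e^{-L|\xi|}/\tilde{\mathsf X}(\xi)\big),&\xi>0,\\[1mm]\big(e^{-L|\xi|}\,\mathsf X(\xi),\ 1/\tilde{\mathsf Y}(\xi)\big),&\xi<0.\end{cases}
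$$

Put $q'=(\varepsilon_\xi+\varepsilon_{\xi'})/2$. Then (3.1) and (3.2) give

$$
\varkappa_{\xi\xi'}=\frac{A_\xi\,B_{\xi'}\,r_{\xi\xi'}}{F_\emptyset}\,F\Big(z-q',z'-q';\frac{\mathsf Y}{\mathsf X}\big(1-\tfrac s\xi\big)^{\varepsilon_\xi}\big(1-\tfrac s{\xi'}\big)^{\varepsilon_{\xi'}}\Big). \tag{B.2}
$$

Up to a phase, $r_{\xi\xi'}$ is $C_{q'}$ times fixed powers of $L|\xi|$ and $L|\xi'|$. When $\xi$ and $\xi'$ have opposite signs it contains the further factor $(1-\xi/\xi')^{-1}$, which is less than one. Its modulus does not depend on $N$.

The last argument of $F$ in (B.2) obeys (2.8) uniformly in $N$, $\xi$ and $\xi'$, and $q'$ takes only three values. By Appendix A, these functions $F$ are uniformly bounded.

In the determinant (B.1), the factors $A$ and $B$ enter only through the product of $A_\xi B_\xi$ over $\xi\in S$. We have $A_\xi B_\xi=h_\xi^{(N)}e^{-L|\xi|}$, multiplied by $(1-4\xi)^{\varepsilon_\xi}$ in the case of $\tau_{\rm m}$. Using (3.6) and Hadamard's inequality, we obtain

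$$
|w_SF_S|\le|F_\emptyset|^{1-k}\,k^{k/2}\prod_{\xi\in S}C\,|4\xi|^\mu\,e^{-|\xi|\,{\rm Re}\,L}. \tag{B.3}
$$

Here $\mu$ is fixed, and $C$ is independent of $N$ and $S$ and locally uniform in ${\rm Re}\,L>0$.

Possible zeros of $F_\emptyset$ cause no difficulty. Its limit as $N\to\infty$ is holomorphic and tends to one at infinity, so the zeros of the limit are isolated. Around any given point, choose a small circle that avoids them. On this circle $|F_\emptyset|$ is bounded below for all large $N$. The function $e^{LE/4}w_SF_S$ is holomorphic, so the maximum principle carries its bound from the circle to the interior. Since $k\le\sqrt E$ and $|4\xi|\le E$, this proves (1.7) uniformly in large $N$, and hence also in the limit.

For large real $L$ we have $F_\emptyset=1+O(1/L)$, and the constant $C$ in (B.3) grows at most as a power of $L$. For any fixed $E_0\ge1$, the sectors with $E\ge E_0$ then add up to at most a power of $L$ times $e^{-LE_0/4}$. In particular, all three sums $\tau$ tend to one.

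## Appendix C. Limit of the mass gap integral

The function $e^{it}/(\pi g-it)$ decays too slowly for (2.10) to apply directly. We therefore write it as $\chi-\chi_0$, where

$$
\chi_0(t)=\int_0^1dk\,k\,e^{ikt}=\frac{e^{it}}{it}+O(t^{-2}).
$$

Then $\chi=O(t^{-2})$, and (2.10) holds for $\chi$. Since $\chi_0\in\mathcal P$, the truncated equation gives $\int W_N\phi_N\chi_0=2\sqrt2\,\chi_0(0)$. It remains to prove the same relation for $W\phi$.

By (2.1), the Neumann coefficients of $\gamma$ with $n>1$ are proportional to integrals of $J_n(t)/t$ against $(\gamma_+\pm\gamma_-)/(e^{t/2g}-1)$. The latter function is bounded and decays exponentially. We use

$$
\frac{J_n(t)}t=\frac{J_{n-1}(t)+J_{n+1}(t)}{2n},\qquad|J_n(t)|\le r^{-n}e^{t(r-1/r)/2},
$$

with $r$ slightly above one. It follows that the coefficients decay exponentially in $n$.

Landau's bound $|J_n(t)|\le|t|^{-1/3}$, valid for all $n\ge0$ [20], now gives $W\phi=O(|t|^{-1/3})$. In particular, the integral (2.2) converges absolutely.

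For $0<\delta<\frac12$, the function $\chi_0(t)\,e^{-i\delta t}\sin(\delta t)/(\delta t)$ belongs to $\mathcal H$ and is bounded by $C/(1+|t|)$. Insert it for $\bar\psi$ in (2.3) and let $\delta\to0$. Dominated convergence gives $\int W\phi\chi_0=2\sqrt2\,\chi_0(0)$. Hence $m_N\to m_{\rm O(6)}$.
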